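# The optimal depth for preparing the maximally mixed translation-invariant state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the circuit depth needed to approximate the maximally mixed zero-momentum state of a ring of $n$ qudits by a mixture of pure states. For every fixed error it is $\Theta(\sqrt{n/\log n})$. At this depth, exactly translation-invariant states prepared without ancillas achieve any inverse-polynomial error. A constant factor below it, every mixture is at trace distance at least $1-n^{-1/4}$, even if its members are not symmetric and ancillas are allowed. An exact decomposition requires linear depth.

*Introduction*—A mixed state is long-range entangled if it is far from every mixture of states made by shallow circuits [1]. Translation symmetry can force this in an unusual way. Pure states of nonzero momentum are never short-range entangled [2], while the zero-momentum sector contains product states. Thorngren, Gioia and Zhang [3] and Lessa and Lu [4] found that the maximally mixed state $\rho_{\rm TI}$ of this sector is nevertheless entangled at long range, because the symmetric shallow states span too small a subspace.

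The quantitative bound is that of Ref. [3]: depth of order $\sqrt{n/\log n}$, and hence evolution time $\sqrt n/\mathrm{polylog}(n)$. To our knowledge, no preparation in sublinear depth was known. A translation-invariant circuit of depth $d$ has only $O(d)$ independent gates, so one might expect the true answer to be nearly linear in $n$.

The lower bound also needs repair. It is stated in Ref. [3] for all mixtures $\sigma$ with overlap $1-D(\rho_{\rm TI},\sigma)>1/\mathrm{poly}(n)$, where $D$ is trace distance. But $I/q^n$ is a mixture of product states with overlap at least $1/n$. The difficulty is that the proof counts only translation-invariant states, and the members of an approximating mixture need not be invariant.

In this work we construct an approximation in depth $O(\sqrt{n/\log n})$ and prove a matching lower bound for arbitrary mixtures. For exact decompositions, we raise the lower bound from $\sqrt{n/\log n}$ to linear.

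The lower bound develops the light-cone parameter count of Ref. [3]. The construction combines random phase states [5], markers as in symbolic dynamics [6], and the sharing of one table among many lookups [7]. It also uses random coin weighing [8], hashed sketches [9], and computation on borrowed qudits [10,11], which was recently applied to ancilla-free designs [12].

Throughout, the local dimension $q\ge2$ is fixed and $n$ is large.

*Main Theorems*—Let $T$ be the translation operator, and set

$$P=\frac1n\sum_{s\in\mathbb Z_n}T^s,\qquad \rho_{\rm TI}=\frac{P}{D_{\rm TI}},\qquad D_{\rm TI}=\operatorname{Tr}P .$$

A *necklace* is an orbit of strings under $T$. There are $D_{\rm TI}$ necklaces, and $q^n\le nD_{\rm TI}\le q^n+nq^{n/2}$.

A *depth-$d$ state* is obtained from a product state by $d$ layers of one-site and nearest-neighbor gates. For the lower bound we allow more. A pure state $\psi$ is an *assisted* depth-$d$ state if $D(\psi,\varrho)\le1/n$, where $\varrho$ is made by a depth-$d$ circuit with ancillas that are then discarded. Each site, including its ancillas, has a fixed dimension $q'$.

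> **Theorem 1.**
>
> (a) For every fixed $\kappa>0$ there is a mixture $\sigma$ of translation-invariant depth-$d$ states with $d=O(\sqrt{n/\log n})$ and $D(\rho_{\rm TI},\sigma)\le n^{-\kappa}$.
>
> (b) There are constants $c,C>0$ such that, for $\log_2n\le d\le c\sqrt{n/\log n}$, every mixture $\sigma$ of assisted depth-$d$ states satisfies
> $$1-D(\rho_{\rm TI},\sigma)\le C\,\frac{d\log n}{n}\left(1+\sqrt{d^3/n}\right)\le n^{-1/4}.\tag{1}$$

Thus the best overlap rises from $n^{-1/4}$ or less to almost one within a constant factor in depth. For polylogarithmic $d$, the example $I/q^n$ shows that (1) is optimal up to logarithms.

Part (a) also shows that invariant states of depth $O(\sqrt{n/\log n})$ span all but a fraction $n^{-\kappa}$ of the sector. This conflicts with the binomial bound printed in Proposition 2 of Ref. [3]. That bound takes a state made of $m$ blocks to have total degree $m$ in the gate entries, whereas it has degree $m$ in each gate. The corrected count is $e^{O(d^2\log n)}$, which is the estimate used in the asymptotics there. We rely on neither version.

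> **Corollary 1.** Consider mixtures $\sigma_\tau$ of states obtained from product states by time-$\tau$ evolution under bounded, finite-range, piecewise slowly varying Hamiltonians. Time $\tau=O(\sqrt{n/\log n})$ suffices for error $n^{-\kappa}$. Conversely, if $1-D(\rho_{\rm TI},\sigma_\tau)\ge n^{-1+\delta}$ for a fixed $\delta>0$, then
> $$\tau\ge n^{\min\{\delta,\,(1+2\delta)/5,\,1/2\}}/\mathrm{polylog}(n).$$

The first ingredient of the proof reduces part (a) to a classical question: which invariant statistics identify a string up to rotation?

> **Lemma 1 (Dephasing Lemma).** Let $S$ be a translation-invariant function of $z\in\mathbb Z_q^n$, each of whose components takes values in $\mathbb Z$ or in $\mathbb Z_q$. Let $\sigma$ be the mixture of the states
> $$|\psi_\theta\rangle=q^{-n/2}\sum_ze^{i\theta\cdot S(z)}|z\rangle,$$
> where the components of $\theta$ are independent and uniform in $[0,2\pi)$ or $\frac{2\pi}{q}\mathbb Z_q$, respectively. Suppose $S$ takes distinct values on a family of necklaces of size $n$ that contains a fraction $1-\delta$ of all strings. Then $D(\rho_{\rm TI},\sigma)\le2\sqrt\delta+nq^{-n/2}$.

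*Proof.* Averaging gives $\sigma=q^{-n}\sum_{S(z)=S(z')}|z\rangle\langle z'|$. Let $\Pi$ project onto the strings of the family. Then $\Pi\sigma\Pi=nq^{-n}P\Pi$, which has trace $1-\delta$. Its normalization is within $\sqrt\delta$ of $\sigma$, by gentle measurement. It is also maximally mixed on a subspace of the sector of dimension $(1-\delta)q^n/n$, so it is within $\delta+nq^{-n/2}$ of $\rho_{\rm TI}$. ∎

The second ingredient is the choice of $S$. The idea is to let the string choose its own origins, called markers, about $d$ sites apart. The circuit aligns the window at each marker with a fixed array of about $d^2$ phase gates. The gates need not be translation invariant, yet the resulting phase is. Each gate measures a sum over many windows and so reveals about $\log n$ bits. This suggests that $d^2\log n\approx n$ should suffice.

We now give the construction. Choose a small constant $\epsilon>0$, then a large constant $C_1$, and set

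$$b=\lfloor n^\epsilon\rfloor,\qquad \nu=\lceil(2\kappa+3)\log_qn\rceil,\qquad \ell=\lceil C_1\sqrt{n/\log n}\,\rceil .$$

Let $\Gamma$ be a large constant multiple of $\ell$. We read the string along three *tracks*,

$$u_x=z_x,\qquad v_x=z_{x+\Gamma},\qquad w_x=z_{x+2\Gamma}.$$

The *name* of site $x$ is $\lambda_x=(u_x,\dots,u_{x+\nu-1})$, and its *label* is $\Lambda_x=(\lambda_x,v_x,\dots,v_{x+b-1})$. Call $z$ *generic* if its $n$ names are distinct. Two given names agree with probability $q^{-\nu}$, even when they overlap. So all but a fraction $n^{-2\kappa-1}$ of strings are generic.

A *hash* is a random function of names whose values at any $b^2$ distinct names are independent. Different hashes are independent, and all their probabilities and range sizes are powers of two. The family we use is given in the Supplemental Material.

Given a $0/1$ function $M$ of names and a scale $L$, call $x$ a *marker* if $M(\lambda_x)=1$. A marker is *isolated* if no other marker lies within distance $3L$. We write $[\,\cdot\,]$ for an indicator. The statistic $S$ has two parts.

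**Weighings.** For stages $a=1,\dots,a_*=\lceil64\log n\rceil$, put

$$L_a=\lceil\max(\xi^{a-1}\ell,\;n^{0.45})\rceil,\qquad \xi=\sqrt{63/64}.$$

Stage $a$ has scale $L_a$ and uses the following hashes:

- a marker hash $M^a$ of probability $p_a$, with $\frac1{24}\le L_ap_a\le\frac1{12}$;
- a group hash $g^a$, uniform on $[0,G_a)$, with $L_a/2\le bG_a\le L_a$;
- uniform bits $\mu^a_t$ for $0\le t<b$.

Let $\chi(v)=((v+1)\bmod q)-v$, which is never zero. For $0\le g<G_a$, $0\le t<b$ and $0\le i<L_a$, define the integer

$$W^a_{g,t,i}=\sum_{x\ \rm isolated}[g^a(\lambda_x)=g]\;\mu^a_t(\lambda_x)\,\chi(v_{x+t})\,w_{x+i}.\tag{2}$$

**Skeleton.** Take one more marker hash $M^0$, with probability in $[n^{-0.4},2n^{-0.4}]$. Put $A=\max_{0\le a\le a_*}M^a$, and call $x$ an *anchor* if $A(\lambda_x)=1$. Let $L_0$ be a power of two in $[n^{0.4+\epsilon},2n^{0.4+\epsilon}]$.

There are $R=\lceil n^{10\epsilon}\rceil$ independent rounds. Each uses a $0/1$ hash $f$ and a pairwise independent $0/1$ function $f'$ of labels, both of probability $p\in[n^{-2\epsilon}/2,n^{-2\epsilon}]$. It also uses hashes $h,h'$ uniform on $[0,L_0)$. With marker function $Af$ and scale $L_0$, the round records

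$$F_{\alpha,\beta}=\sum_{x\ \rm isolated}\ \sum_{0<i<L_0}[h(\lambda_x)=\alpha]\,[i+h'(\lambda_x)=\beta]\,A(\lambda_{x+i})f'(\Lambda_{x+i})\pmod q.\tag{3}$$

Both (2) and (3) are translation invariant for every $z$.

> **Proposition 1 (Fingerprinting).** There is a decoder that sees only the random functions and $S(z)$, with the following property. For each generic $z$, it returns the necklace of $z$ with probability at least $1-n^{-1/5}$ over the random functions.

*Proof.* We use the bound of Ref. [14]. For even $j\ge4$, a sum $X$ of $j$-wise independent $[0,1]$ variables satisfies

$$\Pr(|X-\mathbb EX|\ge y)\le8\left(\frac{j\,\mathbb EX+j^2}{y^2}\right)^{j/2}.\tag{4}$$

We take $j$ to be a large constant.

*Step 1: the anchors.* An interval of length $L_0/2$ contains $\Theta(n^\epsilon)$ anchors on average. By (4), with probability $1-1/n$ every such interval contains between $1$ and $O(n^\epsilon)$ anchors. Condition on anchors with this property.

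A *record* is a triple $(\lambda_x,\Lambda_y,y-x)$, where $x,y$ are anchors and $0<y-x<L_0$. There are $O(n^{0.6+\epsilon})$ records, and each nonzero term of (3) comes from one.

Consider any candidate triple $(\lambda,\Lambda,i)$. A round *tests* it if $f(\lambda)=f'(\Lambda)=1$, which has probability $p^2$. Its *entry* in that round is $F_{h(\lambda),\,i+h'(\lambda)}$. Conditional on the candidate being tested:

- If it is a record, it contributes $1$ to its entry unless its marker is not isolated. That has probability $O(pn^\epsilon)$.
- A record whose first name differs from $\lambda$ contributes to the entry with probability at most $L_0^{-2}$.
- Any other record with first name $\lambda$ can contribute only if its offset is $i$. There is at most one such record, and its label differs from $\Lambda$. It therefore contributes with probability at most $p$.

These error probabilities total $o(1)$. So, with conditional probability at least $3/4$, the entry is nonzero exactly when the candidate is a record.

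Decide each candidate by a majority vote of the rounds that test it. By Hoeffding's inequality, the error probability is at most $e^{-Rp^4/8}\le e^{-n^{2\epsilon}/128}$. There are only $e^{O(n^\epsilon)}$ candidates, so all records are found with probability $1-1/n$.

Names are distinct, and consecutive anchors form a record. Chaining the records around the ring gives the labels and positions of all anchors, up to one common shift. Every marker of every stage is an anchor, so the decoder now knows all coefficients in (2). It remains to find the letters $w_y$.

*Step 2: coverage.* Put $U_1=\mathbb Z_n$. Obtain $U_{a+1}$ from $U_a$ by removing $[x,x+L_a)$ for each isolated marker $x$ of stage $a$. Write $L=L_a$ and $M_x=M^a(\lambda_x)$. The indicator that site $y$ lies in one of these windows is at least

$$J_y=\sum_{y-L<x\le y}M_x\Big(1-\sum_{0<|x'-x|\le3L}M_{x'}\Big).$$

By pairwise independence, $\mathbb EJ_y=Lp_a(1-6Lp_a)\ge1/32$. The stages are independent, so $\mathbb E|U_{a_*+1}|\le n(31/32)^{a_*}\le1/n$.

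By four-wise independence, $\mathbb EJ_y^2=O(1)$, and $J_y,J_{y'}$ are uncorrelated at distance $7L$ or more. Given $U_a$, the sum $\sum_{y\in U_a}J_y$ therefore has variance $O(L|U_a|)$. If $|U_a|\ge n^{3/4}$, Chebyshev's inequality gives $|U_{a+1}|\le\frac{63}{64}|U_a|$ except with probability $O(n^{-1/4})$.

Hence, except with probability $O(n^{-1/4}\log n)$, the set $U_{a_*+1}$ is empty and

$$|U_a|\le\max(n\xi^{2(a-1)},n^{3/4})\le\frac{L_a^2\log n}{C_1^2}\qquad\text{for all }a.\tag{5}$$

*Step 3: weighing.* Suppose the decoder knows $w_y$ for $y\notin U_a$. Fix $(g,i)$ and subtract the known terms from (2). This leaves $b$ linear equations, indexed by $t$. The number $N$ of unknown letters in them satisfies

$$N\le\sum_{y\in U_a}M^a(\lambda_{y-i})\,[g^a(\lambda_{y-i})=g].$$

Given $U_a$ obeying (5), the right side has mean at most $|U_a|p_a/G_a\le b\log n/(6C_1^2)$. Put $N_*=b\log b/(8\log2q)$. For large $C_1$ the mean is at most $N_*/2$, so (4) gives $N\le N_*$ except with probability $n^{-3}$.

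Since $N_*\le b^2$, the bits $\mu^a_t$ multiplying these unknowns are independent and uniform. Two solutions differ by a vector in $\{-(q-1),\dots,q-1\}^N$. Suppose this vector has $k\ge1$ nonzero entries. Erdős's Littlewood–Offord theorem [15] says that at most $\binom{k}{\lfloor k/2\rfloor}$ subsets of $k$ nonzero reals have any given sum. Each equation therefore annihilates the vector with probability at most $\min(1/2,k^{-1/2})$, independently.

Splitting the union bound at $k=\sqrt b$, the solution fails to be unique with probability at most

$$(1+2qN_*)^{\sqrt b}\,2^{-b}+(2q)^{N_*}b^{-b/4}\le2^{-b/2}.$$

There are at most $n^2$ triples $(a,g,i)$. So, except with probability $O(1/n)$, each stage $a$ reveals every letter outside $U_{a+1}$. Since $U_{a_*+1}$ is empty, the decoder recovers $z$ up to a shift. The failure probabilities sum to less than $n^{-1/5}$. ∎

The third ingredient is that these phases can be applied without ancillas and without a logarithmic loss. We prove it in the Supplemental Material.

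> **Proposition 2 (Implementation).** For every choice of the random functions and of $\theta$, the unitary $|z\rangle\mapsto e^{i\theta\cdot S(z)}|z\rangle$ has an exact nearest-neighbor circuit of depth $O(\ell)$ on the $n$ qudits alone.

We turn to the lower bound. We will show that a shallow state either has little zero-momentum weight, or repeats one local pattern often enough to lie almost inside a fixed small subspace.

Put $r=\lceil8\log_qq'\rceil d$ and $r'=r+2d$. For an assisted state with circuit output $\varrho$, let $\varrho_x$ be the marginal of $\varrho$ on the window $[x,x+r)$, viewed as a state of $r$ qudits. Windows whose left ends are pairwise at least $r'$ apart have disjoint backward light cones. Their joint marginal is therefore a product.

> **Lemma 2 (Template Lemma).** There is a set of $e^{O(d^2\log n)}$ projectors on $r$ qudits, each of rank at most $q^{r/2}$, with the following property. For every assisted depth-$d$ state and every $x$, some projector $\Pi$ in the set has $\operatorname{Tr}\Pi\varrho_x\ge0.9$.

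*Proof.* Let $\Psi$ be the pure circuit output, ancillas included. At most $2d$ gates cross the ends of the window, so the Schmidt rank of $\Psi$ across them is at most $K=q'^{4d}\le q^{r/2}$.

Since $\langle\psi|\varrho|\psi\rangle\ge1-1/n$, the state $\Psi$ has squared overlap at least $1-1/n$ with $\psi\otimes\phi$ for some ancilla state $\phi$. Thus the $K$ largest Schmidt weights of $\psi\otimes\phi$ sum to at least $1-1/n$. The same holds for $\psi$, because tensoring cannot increase this sum. Hence the $K$ largest eigenvalues of $\varrho_x$ sum to at least $1-2/n$.

The marginal $\varrho_x$ depends on $O(d^2)$ gates. Discretizing each gate to a precision of order $d^{-2}$ gives a $0.01$-net of all such marginals, of size $e^{O(d^2\log n)}$. For each state in the net, take the projector onto its $K$ leading eigenvectors. The one nearest $\varrho_x$ has weight at least $0.98-2/n$ in $\varrho_x$. ∎

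> **Proposition 3 (Witness).** For $d$ as in Theorem 1(b), there is a projector $E$ with $\operatorname{Tr}E\rho_{\rm TI}\ge1-1/n$ such that every assisted depth-$d$ state satisfies
> $$\langle\psi|E|\psi\rangle=O\!\left(\frac{d\log n}{n}\left(1+\sqrt{d^3/n}\right)\right).$$

*Proof.* Let $k=\lceil C_2d\log n\rceil$, with $C_2$ a large constant. Take $c$ small enough that $\lfloor n/2r'\rfloor\ge k$.

A *test* consists of a template $\Pi$ from Lemma 2 and $k$ windows pairwise at least $r'$ apart. It measures $\Pi$ on each window and accepts if at least half the outcomes are $1$. Its accepting subspace has dimension at most $2^kq^{n-rk/4}\le q^n2^{k-2dk}$.

Let $V$ project onto the span of the accepting subspaces of all tests. Since $d\ge\log_2n$ and $C_2$ is large,

$$\operatorname{rank}V\le n^k\,e^{O(d^2\log n)}\,q^n2^{k-2dk}\le q^n/n^2 .$$

The family of tests is translation invariant, so $V$ commutes with $P$. Put $E=P(1-V)$. Then $\operatorname{Tr}E\rho_{\rm TI}\ge1-1/n$. It suffices to bound $\operatorname{Tr}E\varrho$, which differs from $\langle\psi|E|\psi\rangle$ by at most $1/n$.

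Define

$$\Delta(s)=\Big(\frac1n\sum_xD(\varrho_x,\varrho_{x+s})^2\Big)^{1/2},\qquad B(t)=\{s\in\mathbb Z_n:\Delta(s)\le t\}.$$

We have $\Delta(-s)=\Delta(s)$ and $\Delta(s+s')\le\Delta(s)+\Delta(s')$. There are two cases.

*Case 1: $B(0.1)$ contains points $s_1,\dots,s_k$ pairwise at least $r'$ apart.* By averaging, some $x$ has $\frac1k\sum_jD(\varrho_x,\varrho_{x+s_j})\le0.1$. Apply the template of $\varrho_x$ to the windows at $x+s_j$. The outcomes are independent, with average success probability at least $0.8$. By Hoeffding's inequality, the test rejects with probability at most $e^{-0.18k}$. So $\operatorname{Tr}E\varrho\le\operatorname{Tr}(1-V)\varrho\le1/n$.

*Case 2: there are no such points.* A maximal separated subset then shows that $|B(0.1)|\le2r'k$. We claim that

$$|B(t)|\le k(1+120\,r't)\qquad(0<t\le0.1).\tag{6}$$

Put $j=\lfloor0.1/t\rfloor\ge1/(20t)$, and let $H$ be the subgroup generated by $B(t)$.

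Suppose first that every element of $H$ is a sum of at most $j$ elements of $B(t)$. Then $H\subseteq B(0.1)$. If the spacing of $H$ were less than $r'$, it would contain $\lfloor n/2r'\rfloor\ge k$ separated points. So $H$ is itself separated, and $|B(t)|\le|H|<k$.

Otherwise, the Cayley graph of $H$ with generators $B(t)$ has a geodesic $0=y_0,y_1,\dots,y_j$. The sets $y_{3i}+B(t)$ with $0\le3i<j$ are disjoint and lie in $B(0.1)$. Thus $j|B(t)|/3\le2r'k$. This proves (6).

Now let $m=\lfloor n/r'\rfloor$ and $\mathcal F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1^2$. For any unitary $U$,

$$\operatorname{Tr}\varrho U=\operatorname{Tr}\big(\sqrt\varrho\,\sqrt{U\varrho U^\dagger}\,U\big),$$

so $|\operatorname{Tr}\varrho U|^2\le\mathcal F(\varrho,U\varrho U^\dagger)$. Fidelity cannot decrease under partial trace, is multiplicative on products, and satisfies $\mathcal F\le1-D^2$. Therefore, for every $x$,

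$$|\operatorname{Tr}\varrho T^s|^2\le\exp\Big(-\sum_{j=0}^{m-1}D(\varrho_{x+jr'},\varrho_{x+jr'+s})^2\Big).$$

The geometric mean over $x$ gives $|\operatorname{Tr}\varrho T^s|\le e^{-m\Delta(s)^2/2}$. Summing over $s$ and using (6),

$$\operatorname{Tr}E\varrho\le\operatorname{Tr}P\varrho\le\frac1n\int_0^\infty mt\,e^{-mt^2/2}|B(t)|\,dt\le\frac kn\Big(1+120r'\sqrt{\frac{\pi}{2m}}\Big)+e^{-m/200}.$$

Since $r'=\Theta(d)$ and $m=\Theta(n/d)$, the proposition follows. ∎

*Proof of the Main Theorem*—For (a), let $S$ consist of a constant odd number of independent copies of (2) and (3). By Proposition 1, with enough copies, a majority of them decode any given generic string correctly except with probability $n^{-2\kappa-1}$. We can therefore fix the random functions so that all but a fraction $2n^{-2\kappa-1}$ of strings are generic and correctly decoded by a majority.

Any two such strings are both decoded correctly by some common copy, so $S$ separates their necklaces. Lemma 1 then gives error at most $n^{-\kappa}$. Each $\psi_\theta$ is translation invariant, and it has depth $O(\ell)$ by Proposition 2.

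For (b), use $D(\rho_{\rm TI},\sigma)\ge\operatorname{Tr}E\rho_{\rm TI}-\operatorname{Tr}E\sigma$ and Proposition 3. The last inequality in (1) follows by substituting $d\le c\sqrt{n/\log n}$. ∎

For Corollary 1, each circuit layer is a constant-time evolution, which gives the upper bound. Conversely, Theorem 1 of Ref. [13] simulates the stated evolutions to error $\varepsilon$ in depth $O(\tau\,\mathrm{polylog}(n\tau/\varepsilon))$, with a bounded number of ancillas per site. Encode each qudit in qubits and take $\varepsilon=1/n$. The evolved states are then assisted states of that depth, and (1) gives the lower bound. ∎

*Exact decompositions*—The error in Theorem 1(a) cannot be removed.

> **Theorem 2.** If $n\ge7$ and $\rho_{\rm TI}$ is exactly a mixture of depth-$d$ states, then $d\ge(n-4)/6$.

*Proof.* Every member of the mixture lies in the support of $\rho_{\rm TI}$, so it is translation invariant. It also factorizes at distances greater than $2d$. Hence, for local operators $O$ and $O'$,

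$$c(s)=\sum_{j\in\mathbb Z_n}\operatorname{Tr}(O_0O'_sT^j)\ \propto\ \operatorname{Tr}(\rho_{\rm TI}O_0O'_s)$$

is constant over all $s$ for which the supports are more than $2d$ apart. We find two separations of at least $(n-4)/3$ at which $c$ differs.

Suppose $n$ is composite. Take $O=Z$ and $O'=Z^\dagger$, where $Z$ is the clock operator. With $\varphi$ the Euler totient, counting periodic strings gives

$$c(s)=\sum_{g\mid\gcd(s,n)}\varphi(n/g)\,q^g .$$

Let $p$ be the least prime factor of $n$, and put $h=n/p$ and $s=\lfloor p/2\rfloor h$. Then $c(s)\ge\varphi(n)q+(p-1)q^h$.

The number $\gcd(s+1,n)$ is coprime to $h$, so it is $1$ or $p$. In the first case, $c(s+1)=\varphi(n)q<c(s)$. In the second case, $h>p$ and $c(s+1)\le\varphi(n)q+(h-1)q^p$. This is again less than $c(s)$, because

$$\frac{h-1}{p-1}\le h-p+1\le q^{h-p},$$

with equality throughout only when $n=6$. Both separations are at least $n/3$.

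Suppose $n$ is prime. Let $O=O'$ swap two adjacent sites. The term $j=0$ does not depend on $s$. For $j\ne0$, the permutation $T^j$ is a single cycle, along which site $x$ has position $x/j$ mod $n$. The trace is $q$ if the chords $\{0,1\}$ and $\{s,s+1\}$ cross in this cyclic order, and $q^3$ otherwise.

Take $s=-1/k$ mod $n$, with $k=2$ or $3$, and put $y=1/(kj)$. After a shift, the chords are at $\{y,(k+1)y\}$ and $\{0,ky\}$. For $0<y<n/2$, they cross exactly when $y<n/(k+1)$. By the symmetry $y\mapsto-y$, there are $2\lfloor n/(k+1)\rfloor$ crossing values of $j$.

For primes $n\ge7$ we have $\lfloor n/3\rfloor\ne\lfloor n/4\rfloor$, so the two values of $c$ differ. In both cases the supports are at least $(n-4)/3$ apart. ∎

*Discussion*—For approximate preparation, the parameter count behind Ref. [3] gives the right depth, including the logarithm. Each of the $d^2$ gates in a light cone can contribute about $\log n$ bits of invariant information, provided the circuit is allowed to break the symmetry that its output preserves. Exact preparation meets a different obstruction. The correlations of $\rho_{\rm TI}$ are exponentially small, but they depend on the arithmetic of the separation.

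Several questions remain. We do not know whether (1) is optimal at intermediate depths, and Corollary 1 leaves a polylogarithmic gap for continuous time. On a $D$-dimensional torus of $n$ sites, a light cone holds about $d^{D+1}$ gates. This suggests a threshold at $(n/\log n)^{1/(D+1)}$, which we have not proved.

## Supplemental Material

Here we prove Proposition 2.

### Elementary operations

Odd-even sorting implements any permutation of $N$ qudits on a line in depth $O(N)$. At that cost, the locations of registers do not matter. Reversing the line in this way makes every pair of qudits adjacent once. Hence any family of commuting two-qudit gates also has depth $O(N)$. A gate on a bounded number of qudits is a bounded product of two-qudit gates.

For $Q$ a power of $q$, a *counter* is an element of $\mathbb Z_Q$ stored in $\log_qQ$ qudits. Adding a constant or another counter to it, possibly controlled on a qudit, takes $\mathrm{polylog}(Q)$ gates and no workspace, using the Fourier adder [16].

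A qudit is *borrowed* if the circuit uses it but acts as the identity on it overall. Its state may be unknown and entangled. To *rotate* a register of length $Q$ by $s$ is to replace its entry $j$ by its entry $j+s$ mod $Q$.

> **Lemma 3 (Rotation Lemma).** If $Q$ is a power of $q^2$, a register of length $Q$ can be rotated by the value of a counter in depth $O(Q)$, using $O(Q)$ borrowed qudits.

*Proof.* Write the counter as $s=s_0+q^2s'$, with $0\le s_0<q^2$. A rotation by one is a staircase of swaps, along which the two control qudits holding $s_0$ can be carried. So rotating by $s_0$ takes depth $O(Q)$.

Rotating by $q^2s'$ amounts to rotating each of the $q^2$ residue classes, of length $Q/q^2$, by $s'$. Move each class to its own interval and give it a borrowed counter $y_i$. Then do the following:

1. Rotate the classes by $-y_i$, recursively and in parallel.
2. Add $s'$ to every $y_i$.
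3. Rotate the classes by the new values $y_i+s'$.
4. Restore the counters and the layout.

The depth obeys $t(Q)\le2t(Q/q^2)+O(Q)$, so it is $O(Q)$. The total number of borrowed qudits is at most $Q\sum_{j\ge1}2j\,q^{-2j}=O(Q)$. ∎

### Hashes

For a uniform hash bit, take a random polynomial over $\mathbb F_2$ of degree at most $k=\lceil\log_2b^2\rceil$ in the $O(\log n)$ bits encoding a name. The dual of this Reed–Muller code has distance $2^{k+1}$ [17], so the values at any $b^2$ distinct names are independent. The polynomial has $n^{O(\epsilon\log(1/\epsilon))}$ monomials.

For a pairwise independent bit on labels, take a random affine function. Biased bits are conjunctions of $O(\log n)$ uniform bits, and uniform integers are lists of them. Consequently every predicate in (2) and (3), other than isolation, has a Boolean formula of depth $O(\epsilon\log(1/\epsilon)\log n)$.

Such a formula becomes a formula over $\mathbb Z_Q$ or $\mathbb Z_q$ on replacing AND by multiplication and NOT by $y\mapsto1-y$. We use the theorem of Ben-Or and Cleve [11]. For a ring formula $\phi$ of depth $k$, the map $y_1\mapsto y_1+y_2\phi$ on three registers is a product of at most $4^k$ instructions $y_i\mapsto y_i\pm y_jx$. Here $x$ is an input or a constant, and the initial register contents are arbitrary.

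In our case each instruction is a controlled addition. Running the program with $y_2$ increased by a constant $c$, and then backwards with the original $y_2$, adds $c\phi$ to $y_1$.

Call a function *simple* if it reads $O(b)$ consecutive positions of the tracks and is a sum of $O(b)$ constant multiples of such predicates. Its values may lie in $\mathbb Z_Q$, $\mathbb Z_q$ or $\mathbb Z_q^b$. For small enough $\epsilon$, a simple function can be added to a register in depth $O(n^{1/20})$, using $O(n^{1/20})$ borrowed qudits.

### Reduction to one block

Cut the ring of marker positions $x$ into segments of length $\ell$, the last possibly shorter. The circuits below, applied to one segment, use the three tracks only within $O(\ell)$ of it. The implied constant does not depend on $\Gamma$.

For $\Gamma$ a large enough multiple of $\ell$, these are three disjoint intervals of the ring. A fourth interval, at offset $3\Gamma$, supplies borrowed qudits. In depth $O(\ell)$, interleave the four intervals into a line of cells with four qudits each. Apply all phases belonging to the segment, and then undo the interleaving. Each segment occupies an arc of length $O(\ell)$, so a bounded number of parallel batches handles the whole ring.

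For a stage or round of scale $L$, cut the segment further into blocks of length $L$, the last possibly shorter. We will implement the contribution of one block in depth $O(L)$ on $O(L)$ consecutive cells. A bounded number of batches again handles all blocks. The total depth is then

$$O\Big(\ell+\sum_{a=1}^{a_*}L_a+RL_0\Big)=O\big(\ell+n^{0.45}\log n+n^{0.4+11\epsilon}\big)=O(\ell).$$

Fix a block $B\subseteq[0,L)$ and a power $Q$ of $q^2$ with $100L\le Q<100q^2L$. Note that $L\ge n^{0.4}$.

### Cheap functions

Consider a function of the tracks with values in $\mathbb Z_Q$ or $\mathbb Z_q^{O(L)}$. Call it *cheap* if it can be added to a separate register in depth $O(L)$, using $O(L)$ borrowed qudits.

The basic rule is the following. Let $\phi$ be cheap, and let $y\mapsto U^y$ represent its value group by operators that permute basis states up to phases and leave $\phi$ unchanged. Suppose $U^y$, controlled by a register holding $y$, has depth $O(L)$. Then $U^\phi$ has depth $O(L)$: borrow such a register, apply $U^{-y}$, add $\phi$ to the register, apply $U^{y+\phi}$, and subtract $\phi$.

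This rule has five consequences.

1. A register on which a cheap counter does not depend can be rotated by that counter, by Lemma 3.
2. Linear images of cheap vectors are cheap, since controlled additions from one register to another commute.
3. Applying the rule twice, the product of a cheap scalar in $\mathbb Z_q$ and a cheap vector is cheap. Likewise, a phase $e^{2\pi i\,\phi^{\mathsf T}J\phi'/q}$ has depth $O(L)$ for cheap vectors $\phi,\phi'$ and any fixed matrix $J$.
4. A cheap vector rotated by a cheap counter is cheap: conjugate the addition by a rotation of the target. In particular, the indicator vector of the value of a cheap counter is cheap.
5. Let $\phi_x$ be simple functions at $O(L)$ consecutive positions. Then $\sum_x\phi_x$ is cheap. If they are $\mathbb Z_q$-valued, the vector $(\phi_x)_x$ is also cheap.

To obtain the vector in item 5, treat $O(n^{1/20})$ residue classes of positions one after another, each class in parallel.

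To obtain the sum, cut the range into $O(L^{1/4})$ pieces of length about $L^{3/4}$, each with a borrowed accumulator. Carry each accumulator along its piece, adding the terms. Do the even pieces in parallel, and then the odd pieces. This takes depth $O(L^{3/4}n^{1/20})=O(L)$. The accumulators occupy $O(L^{1/4}b)$ qudits in all, so their total can be added to the target in depth $O(L)$. The basic rule then removes their initial contents.

### Locating the isolated marker

Write $M_x=M(\lambda_x)$. By item 5, the counters

$$N=\sum_{x\in B}M_x,\qquad s=\sum_{x\in B}xM_x$$

are cheap. They depend only on the letters $u_x$ with $0\le x<L+\nu$. If $N=1$, then $s$ is the position of the marker.

Define $N'$ as the sum of three counts. The first is the number of markers in $[-2L,3L)\setminus B$. For the other two, rotate the intervals $[2L,2L+Q)$ and $[-Q,0)$ of track $u$ by $s$. Count the markers now at positions $[2L,3L]$ and $[-3L,-2L]$, and rotate back. By items 1 and 5, $N'$ is cheap.

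If $N=1$, the three counts together inspect exactly $[s-3L,s+3L]\setminus B$. If $N\ne1$, the block has no isolated marker. Since $N+2N'<Q$, the block contains an isolated marker exactly when

$$\gamma=[N+2N'=1]$$

equals $1$. The flag $\gamma$ is cheap by items 4 and 2.

For any hash $\phi$, the sum $\bar\phi=\sum_{x\in B}M_x\phi(\lambda_x)$ is cheap, and it equals $\phi(\lambda_s)$ when $\gamma=1$. All of these quantities depend only on track $u$.

### The skeleton phase

Let $\phi$ be $\gamma$ times the indicator vector of $\bar h$. To form $\phi'$, start from the vector with entries $A(\lambda_y)f'(\Lambda_y)$ for $0\le y<Q$. Rotate it by $s$, set all entries outside $0<i<L$ to zero, and rotate by $-\overline{h'}$.

Both vectors are cheap, and the contribution of the block to (3) is $\phi_\alpha\phi'_\beta$. By item 3, the corresponding phase has depth $O(L)$.

### The weighing phase

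Let $\mathcal R$ rotate the interval $[0,Q)$ of track $v$ by $s-b\bar g$, and the same interval of track $w$ by $s$. If $\gamma=1$, it puts $v_{s+t}$ at position $b\bar g+t$ and $w_{s+i}$ at position $i$. The operator

$$\mathcal V=\exp\Big(\mathrm i\sum_{g,t,i}\theta_{g,t,i}\,v_{bg+t}\,w_i\Big)$$

is a product of commuting two-qudit gates. Therefore $\mathcal R^{-1}\mathcal V\mathcal R$ has depth $O(L)$. It is diagonal, with some phase $\Phi(u,v,w)$.

Let $\mathcal X$ rotate track $v$ by $s$, add the cheap vector $(\gamma\bar\mu_t)_{0\le t<b}$ to its first $b$ entries, and rotate back. It also has depth $O(L)$.

Now apply $e^{-\mathrm i\Phi}$, $\mathcal X$, $e^{\mathrm i\Phi}$ and $\mathcal X^{-1}$, in that order. The result is diagonal, with phase $\Phi(u,\mathcal Xv,w)-\Phi(u,v,w)$. If $\gamma=0$, this vanishes. If $\gamma=1$, it equals

$$\sum_{t,i}\theta_{g(\lambda_s),t,i}\;\mu_t(\lambda_s)\,\chi(v_{s+t})\,w_{s+i},$$

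which is the contribution of the block to $\theta\cdot W^a$.

These identities hold for every input string, and every borrowed qudit is restored. This proves Proposition 2. ∎
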